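\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left[#1\right]_{\rm avg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A Superglass Ground State of Interacting Bosons in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that hard-core bosons on the cubic lattice, with independent and symmetrically distributed random interactions, can have a superglass ground state. The interactions are bimodal nearest-neighbor couplings plus an arbitrarily weak Gaussian tail decaying as $r^{-a}$, with $4<a<9/2$. The hopping decays exponentially. For every small total hopping strength $t$ and hopping range above $e^{C/t}$, the condensate density, the superfluid density and the Edwards-Anderson order are all bounded below, uniformly in the volume. The two kinds of order occupy the same regions of the sample.
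\end{abstract}

\maketitle

Whether a quantum fluid can flow without resistance while its density is frozen in an amorphous pattern is a question first raised by work on solid $^4$He \cite{Boninsegni,Hunt}. The supersolid interpretation of the helium experiments has since receded \cite{KimChan}, but the question stands for any system of frustrated bosons. Such a {\it superglass} must break two symmetries whose orders compete: the phase symmetry, and a discrete symmetry of the density.

Tam, Geraedts, Inglis, Gingras and Melko \cite{Tam} proposed hard-core bosons with random interactions as a minimal setting. They found a superglass in quantum Monte Carlo simulations on the cubic lattice and in a replica calculation on the complete graph. Larson and Kao extended the simulations to biased disorder \cite{Larson}. Yu and M\"uller corrected the mean-field solution and continued it to zero temperature, where superfluidity requires the hopping to exceed a threshold \cite{YuMuller}. Superglasses have also been reported on random graphs \cite{Carleo}, on the triangular lattice \cite{Angelone}, and for random hopping \cite{Piekarska}. Biroli, Chamon and Zamponi built a continuum example that inherits its glassiness from classical hard spheres \cite{Biroli}. All of these results rest on numerics, on replica or cavity methods, or on assumed properties of a classical glass.

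Rigorous work has treated the two orders separately. Glass order is known in the quantum Sherrington-Kirkpatrick model \cite{Leschke}. The classic proof of condensation for hard-core bosons \cite{KLS} needs reflection positivity, which random couplings destroy. Recent proofs of continuous symmetry breaking reach the dilute hard-sphere gas \cite{OpenAI} and antiferromagnets with nearly uniform couplings \cite{Mishra}, but not strong frustration. In this paper we prove that both orders coexist in a frustrated three-dimensional lattice model. We know of no earlier proof of this kind. The price, compared with the Hamiltonian of Ref.~\cite{Tam}, is a weak interaction tail and a hopping of large but fixed range.

We consider, on the periodic cubic lattice $\Lambda$ of $N=L^3$ sites,
\begin{equation}
H=-\sum_{x<y}V_{xy}\sigma_x\sigma_y-t\sum_{x\ne y}\varphi(x-y)\,b_x^\dagger b_y ,
\label{ham}
\end{equation}
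where $b_x$ annihilates a hard-core boson and $\sigma_x=2b_x^\dagger b_x-1$. The interaction and the hopping profile are
\begin{equation}
V_{xy}=J_{xy}+\frac{\varepsilon g_{xy}}{|x-y|^{a}},\qquad
\varphi(x)=\frac1{R^3}\sum_{d\equiv x}e^{-|d|/R}.
\end{equation}
Here $J_{xy}=\pm V$ with equal probability on nearest-neighbor bonds and $J_{xy}=0$ otherwise. The $g_{xy}$ are standard Gaussians, and all these variables are independent. Distances between sites are taken on the torus, and $d\in\mathbb Z^3$ runs over the periodic images of $x$. Since $\sum_x\varphi(x)$ is of order one, $t$ measures the total hopping out of a site. We take $R$ and $L\ge4R$ to be powers of two. Thermal averages $\langle\dots\rangle$ include all particle numbers, so that the mean filling is one half. The ground state is the limit $\beta\to\infty$, and $\av{\dots}$ is the disorder average.

We measure superflow by the condensate and superfluid densities,
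\begin{equation}
n_0=\frac1{N^2}\sum_{x,y}\av{\langle b_x^\dagger b_y\rangle},\qquad
\rho_s=\frac{\av{\langle X^2\rangle}}{\beta NtR^2},
\end{equation}
where $X$ is $L$ times the winding number of the world lines in the first direction \cite{Pollock}. The smoothed field $\psi_x=\sum_u\varphi(u-x)b_u$ resolves the condensate in space. Glass order is measured by
\begin{equation}
q=\frac1{N^2}\sum_{x,y}\av{\langle\sigma_x\sigma_y\rangle^2},
\end{equation}
which equals $16\chi_{\rm SG}/N$ in the notation of Ref.~\cite{Tam}. Crystalline order is measured by $\hat\sigma_k=N^{-1}\sum_xe^{ik\cdot x}\sigma_x$. Throughout, $c$ and $C$ are positive constants that depend only on $V$, $\varepsilon$ and $a$.

\medskip\noindent{\bf Theorem.} {\it Fix $V\ge0$, $\varepsilon>0$ and $4<a<9/2$. There is a constant $C$ such that the following hold for $0<t\le1$, all $R,\beta\ge e^{C/t}$ and all $L\ge4R$.

(a) Superfluidity: $n_0\ge e^{-C/t}$ and $\rho_s\ge e^{-C/t}$. For any two sites, $\langle\psi_y^\dagger\psi_x\rangle\ge e^{-C/t}$ with probability at least $0.99$ over the disorder.

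(b) Glass order: $q\ge1-Ct^{1/8}-C(L^{a-3/2}/\beta)^{1/4}$.

(c) Amorphous density: $\av{\langle\max_k|\hat\sigma_k|^2\rangle}\le Ct^{1/3}+CN^{-1}\ln N$.}

\medskip
The bounds survive the limit $\beta\to\infty$. For every sufficiently small $t$, the ground state is therefore a superglass, with $t$ and $R$ held fixed as $L\to\infty$. The same is true at any $\beta\ge L^3$ once $L$ is large.

We prove (a) first. We show that weak hopping lowers the energy of the glass by an extensive amount, deduce that hops are plentiful almost everywhere, and then rearrange those hops along random paths. Parts (b) and (c) follow by independent arguments.

Divide $\Lambda$ into cubes of side $R$, called {\it blocks}. For a block $A$, keep only the terms of $H$ inside $A$. Let $G_A$ be the ground-state energy of this system without hopping, minus its ground-state energy with hopping.

\medskip\noindent{\bf Lemma 1.} {\it There is $\gamma=e^{-C/t}$ such that $\av{G_A}\ge2\gamma R^3$ for all $R\ge C/\gamma$.}

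\medskip
The mechanism is the logarithmic pairing instability of Ma and Lee \cite{MaLee,FIM}. It needs a nonzero density of small local fields, as seen numerically in short-range spin glasses \cite{Boettcher}. We prove that property first.

\medskip\noindent{\it Proof.} Let $\bar\sigma$ be the classical ground state of $A$, almost surely unique up to a global flip. Flipping $x$ costs $2h_x$, where $h_x=\bar\sigma_x\sum_yV_{xy}\bar\sigma_y\ge0$. We claim that, for $x\neq y$,
\begin{align}
\Pr(h_x\le\delta)&\ge c\delta\qquad(\delta\le1),\label{low}\\
\Pr(h_x\le\delta,\ h_y\le\delta'\mid V_{xy})&\le C\delta\delta'.\label{up}
\end{align}
For a nearest-neighbor bond $e=\{x,u\}$ write $\sigma_e=\sigma_x\sigma_u$. Let $\Delta_e$ be the absolute difference between the lowest energies with $\sigma_e=1$ and with $\sigma_e=-1$. Then $\Delta_e=2|V_e-v|$, where $v$ depends only on the other couplings. The density of $V_e$ is bounded, so
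\begin{equation}
\Pr(\Delta_e\le\delta\mid\text{other couplings})\le C\delta .
\label{gap}
\end{equation}

For (\ref{up}), choose nearest-neighbor bonds $e\ni x$ and $e'\ni y$ in $A$ with $y\notin e$ and $x\notin e'$. Let $E_{s,s'}$ be the lowest energy with $(\sigma_e,\sigma_{e'})=(s,s')$, omitting the terms $e$ and $e'$. If $\bar\sigma$ lies in this sector and $h_x\le\delta$, then
\[
0\le E_{-s,s'}-E_{s,s'}+2sV_e\le2\delta .
\]
This confines $V_e$ to an interval of length $\delta$ that depends on neither $V_e$ nor $V_{e'}$. Likewise $h_y\le\delta'$ confines $V_{e'}$. Summing over the four sectors gives (\ref{up}).

For (\ref{low}), fix a neighbor $u$ of $x$ in $A$, and condition on the couplings $V_{xy}$ with $y\ne u$. The minimizer with $\sigma_x=\pm\sigma_u$ is the ground state of $A\setminus\{x\}$ with each $V_{uy}$ replaced by $V_{uy}\pm V_{xy}$. Pass from the upper to the lower sign one coupling at a time. The step at $y$ changes the ground state only if some configuration with the opposite value of $\sigma_u\sigma_y$ lies within energy $4|V_{xy}|$ of it. In that case $\Delta_e\le4|V_{xy}|$ for some bond $e$ on a fixed lattice path from $u$ to $y$ in $A\setminus\{x\}$, of length at most $C|y-u|$. The bound (\ref{gap}) is unaffected by fixed shifts of the couplings. Hence the two minimizers agree away from $x$, except with probability at most $C_0Y$, where
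\[
Y=\sum_{y\ne x,u}|V_{xy}|\,|y-u| .
\]
Because $a>4$, the distant part of this sum has arbitrarily small mean. Each of the finitely many remaining terms is small with positive probability. Thus $\Pr(C_0Y\le1/2)\ge c$, uniformly in $R$ and $x$. When this happens and the minimizers agree, $h_x=|V_{xu}+v|$ with $|v|\le Y$. Neither these events nor $v$ depend on $V_{xu}$, whose density is bounded below on bounded sets. This proves (\ref{low}).

Now put $m_x=\min(1,\delta/h_x)$ and take the product state with
\[
\langle b_x\rangle=m_x/2,\qquad\langle\sigma_x\rangle=\bar\sigma_x\sqrt{1-m_x^2}.
\]
Use $1-\sqrt{1-m_x^2}\le m_x^2$, $h_xm_x\le\delta$, and $\varphi\ge cR^{-3}$ within a block. The variational principle gives
\begin{align*}
G_A\ge{}&\frac{ct}{R^3}\Big(\sum_xm_x\Big)^2-Ct-\delta\sum_xm_x\\
&-\sum_{x<y}|V_{xy}|\,m_x^2m_y^2 .
\end{align*}
By (\ref{low}), $\bar m=R^{-3}\sum_x\av{m_x}$ is at least $c\delta\ln(1/\delta)$. Write $m_x^2=\int_0^1\mathbf 1\{h_x\le\delta/\sqrt v\}\,dv$. Then (\ref{up}) bounds the mean of the last sum by $C\delta^2R^3$. Therefore
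\[
R^{-3}\av{G_A}\ge ct\bar m^2-\delta\bar m-C\delta^2-CtR^{-3}.
\]
Choose $\ln(1/\delta)$ to be a large multiple of $1/t$. The first three terms then add up to at least $3\delta^2$, and the lemma holds with $\gamma=\delta^2$. \hfill$\square$

\medskip
We next pass to world lines, in a continuous-time form of the stochastic series expansion \cite{Sandvik}. The operator $\cL=-H+\sum_{x<y}|V_{xy}|$ is a sum of two-site operators $O_\alpha$ with nonnegative matrix elements. These are the {\it hops}
\[
tR^{-3}e^{-|d|/R}\,b_{u+d}^\dagger b_u\qquad(d\in\mathbb Z^3,\ d\not\equiv0)
\]
and the diagonal terms $|V_{xy}|+V_{xy}\sigma_x\sigma_y$. Expanding $Z=\Tr e^{\beta\cL}$ gives a probability measure on configurations. A configuration consists of initial occupations and a list of {\it vertices}, each an $O_\alpha$ placed at a time in $[0,\beta]$. The variable $X$ is the sum of the first components of $d$ over all hops. From now on $\Pr$ refers to disorder and world lines jointly.

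Fix a time slab $[0,\tau]$. Differentiating $Z$ with respect to the vertex weights in the slab gives two facts. First,
\begin{equation}
\langle\#\{\text{hops }u\to v\}\rangle=\tau t\,\varphi(u-v)\langle b_v^\dagger b_u\rangle .
\label{count}
\end{equation}
Second, by H\"older's inequality for traces, the mean number of tuples of distinct vertices of types $\alpha_1,\dots,\alpha_n$ in the slab is at most
\begin{equation}
\textstyle\prod_{i}\tau\|O_{\alpha_i}\| .
\label{holder}
\end{equation}
Call a site a {\it receiver} if exactly one vertex in the slab touches it, and that vertex is a hop landing on it. Call a block {\it good} if it contains at least $K$ receivers, and {\it bad} otherwise.

\medskip\noindent{\bf Lemma 2.} {\it Given $K$ and $\eta>0$, there is $\kappa=C/\gamma$ with the following property. If $\tau=\kappa/R^3$ and $R,\beta\ge C'/\gamma$, then every set $\cA$ of blocks satisfies}
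\[
\Pr(\text{all blocks of $\cA$ are bad})\le\eta^{|\cA|}.
\]
{\it Here $C$ and $C'$ may depend on $K$ and $\eta$.}

\medskip\noindent{\it Proof.} Let $D_A=\sum_{x\in A,\,y\notin A}|V_{xy}|$. A bad block is of at least one of four types:
(i) $G_A<\gamma R^3$;
(ii) $D_A>\gamma R^3/4$;
(iii) some site of $A$ is touched by two vertices in the slab;
(iv) neither (i) nor (ii) holds, and fewer than $K$ hops land in $A$ during the slab.
We show that all blocks of $\cA$ are of a given type with probability at most $p^{|\cA|}$, where $p$ is as small as we wish. There are $4^{|\cA|}$ assignments of types, and in each one some type covers a quarter of $\cA$. So it suffices to make $4p^{1/4}\le\eta$.

(i) The $G_A$ are independent, and each is $2$-Lipschitz in every coupling. The Efron-Stein inequality bounds the variance of $G_A$ by $CR^3$. Lemma 1 then gives $p=C/(\gamma^2R^3)$.

(ii) Let $\|V_{xy}\|_4$ be the $L^4$ norm over the disorder. Since $a>4$, we have $\sum_{x\in A,\,y\notin A}\|V_{xy}\|_4\le CR^2$. A coupling occurs at most twice in each monomial of $\prod_{A\in\cA}D_A$, so this product has mean at most $(CR^2)^{|\cA|}$. Markov's inequality gives $p=C/(\gamma R)$.

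(iii) Select an offending pair of vertices for each block. A vertex touches at most two blocks, so each pair meets the pairs of at most two other blocks. Hence some $\cA'\subset\cA$ with $|\cA'|\ge|\cA|/3$ has disjoint pairs. By (\ref{holder}), for given $\cA'$ and fixed disorder this has probability at most
\[
\prod_{A\in\cA'}\tau^2\sum_{x\in A}w_x^2,\qquad w_x=Ct+2\sum_y|V_{xy}| .
\]
Each coupling occurs at most four times in a monomial, so the disorder average is at most $(C\tau^2R^3)^{|\cA'|}$. Summing over $\cA'$ gives $p=2(C\kappa^2/R^3)^{1/3}$.

(iv) Fix the disorder, and suppose that no block of $\cA$ is of type (i) or (ii). Let $\cL_0$ be $\cL$ without the hops that touch $\cA$. Write $F$ and $F_0$ for the two free energies. Restoring only the hops that stay within one block of $\cA$ gives a free energy $F_1\ge F$, because all matrix elements are nonnegative. Cutting the interactions across the boundaries of these blocks changes each of $F_0$ and $F_1$ by at most $\sum_AD_A$, and it decouples the blocks. Thus, for $\beta\ge4\ln2/\gamma$,
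\[
F_0-F\ge\sum_{A\in\cA}\Big(G_A-2D_A-\frac{R^3\ln2}\beta\Big)\ge\frac{\gamma R^3|\cA|}4 .
\]
Let $n_\cA$ count the hops landing in $\cA$ during the slab, and let $\cL'$ be $\cL$ with the amplitudes of those hops halved. Its Hermitian part $\operatorname{Re}\cL'$ is entrywise at most $(3\cL+\cL_0)/4$. We use H\"older's inequality, the Schatten-norm bound $\|e^{O}\|_r\le\|e^{\operatorname{Re}O}\|_r$ for any matrix $O$ \cite{Bhatia}, and convexity of $\ln\Tr\exp$:
\begin{align*}
\langle2^{-n_\cA}\rangle&=Z^{-1}\Tr e^{(\beta-\tau)\cL}e^{\tau\cL'}\\
&\le\big(Z^{-1}\Tr e^{\beta\operatorname{Re}\cL'}\big)^{\tau/\beta}
\le e^{-\tau(F_0-F)/4}.
\end{align*}
So $n_\cA<K|\cA|$ has probability at most $p^{|\cA|}$ with $p=2^Ke^{-\kappa\gamma/16}$.

Choosing first $\kappa\gamma$ and then $R\gamma$ large makes all four values of $p$ small. \hfill$\square$

\medskip
To connect distant blocks we use the unpredictable paths of Benjamini, Pemantle and Peres \cite{BPP}, in a multiscale form close to that of Ref.~\cite{HM}. Second moments over such paths were used for group synchronization by Abbe {\it et al.} \cite{Abbe}, and for classical spins on the Nishimori line by Garban and Spencer \cite{GS}. We need a version with fixed ends and a closed version. The blocks form a torus of side $M=L/R$. Below, a path has steps of bounded length on this torus, and each step advances by one unit in a fixed coordinate direction. We write $\E$ for averages over paths.

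\medskip\noindent{\bf Lemma 3.} {\it There is an absolute constant $\theta>0$ with the following properties.

(i) Any two distinct blocks are joined by a random path $\Gamma(0),\dots,\Gamma(n)$ such that $\E(1+\theta)^I\le2$. Here $I$ counts the indices $0<k<n$ at which two independent copies coincide.

(ii) There is a random closed path of $n=M$ steps, winding once in the first direction, such that $\E(1+\theta)^I\le1+1/M$. Here $I$ counts coincidences at $0\le k<M$.}

\medskip\noindent{\it Proof.} In case (i), let $\Delta\in\mathbb Z^3$ be the shortest displacement between the blocks. By symmetry we may assume $n=|\Delta|_\infty=\Delta_1$. In case (ii), take $\Delta=(M,0,0)$ and choose $\Gamma(0)$ uniformly in a fixed transverse plane. Set
\begin{align*}
\Gamma(k)&=\Gamma(0)+\big\lfloor k\Delta/n+(0,\Xi(k))\big\rfloor,\\
\Xi(k)&=\sum_{l\ge0}\ \sum_{1\le i\le n2^{-l}-1}\xi_{l,i}\,\big(1-|k2^{-l}-i|\big)_+ ,
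\end{align*}
with $\xi_{l,i}$ independent and uniform in $[0,2^{3l/4}]^2$. Then $\Xi(0)=\Xi(n)=0$. Level $l$ has slope at most $2^{-l/4}$ in each coordinate, so the steps are bounded.

Fix the second copy. Take indices $k_{j-1}<k_j<n$ and put $r=\min(k_j-k_{j-1},\,n-k_j)$. If $r\ge2$, choose $l$ with $2^{l+1}\le r<2^{l+2}$. The tent function at level $l$ centered nearest to $k_j$ is at least $1/2$ at $k_j$, and it is supported in $(k_{j-1},n)$. Its coefficient therefore affects no position up to index $k_{j-1}$. Given all the other variables, a coincidence at $k_j$ has probability at most $Cr^{-3/2}$. This bound is trivial for $r=1$, and its sum over $k_j$ is at most an absolute constant $\Phi\ge1$.

Expand $(1+\theta)^I$ over sets of indices and sum over the last index first. In case (i), with $k_0=0$, the result is at most $\sum_{j\ge0}(\theta\Phi)^j$. In case (ii) the first coincidence has $M$ possible indices, each of probability $M^{-2}$ by the uniform start. This gives at most $1+\theta M^{-1}\sum_{j\ge0}(\theta\Phi)^j$. Take $\theta=1/(2\Phi)$. \hfill$\square$

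\medskip
The central observation is that the hops into receivers can be reassigned at no cost in interaction energy. Give each such hop a {\it label}, consisting of its time and its departure site. Every receiver is empty when the slab begins and occupied when it ends, and no other vertex in the slab touches it. In particular, no receiver is a departure site. Redistributing the labels among the receivers therefore yields another valid configuration. It has the same set $\cR$ of receivers, and the same matrix elements at all other vertices.

We condition on $\cR$, on the set of labels, and on the rest of the configuration. This determines which blocks are good. To describe what remains random, let $z=(z_i)$ be any family of sites, possibly with repetitions, having one {\it slot} $i$ per label. A {\it matching} $\pi$ on $z$ assigns the labels bijectively to the slots, together with vectors $d_i\in\mathbb Z^3$ leading from the assigned departure site to $z_i$. Put
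\[
W(\pi)=\prod_ie^{-|d_i|/R},\qquad P(z)=\sum_\pi W(\pi).
\]
The sum $P(z)$ is a permanent, symmetric in the $z_i$. The conditional law of the hops into receivers is exactly $W(\pi)/P(\cR)$.

A {\it shift} $s=(s_i)$, with $s_i\in\mathbb Z^3$, sends $d_i$ to $d_i+s_i$. This is a bijection $\pi\mapsto\pi+s$ from matchings on $z$ to matchings on $z+s$. It changes $W$ by at most a factor $\exp(\sum_i|s_i|/R)$.

\medskip\noindent{\bf Lemma 4.} {\it Suppose that $z+s$ and $z+s'$ are both rearrangements of $\cR$, and that $z^-=2\cR-z$ as counting measures. Put $S=R^{-1}\sum_{i:\,s_i\ne0}|s'_i|$. Then, summing over matchings on $z$,}
\[
\sum_\pi\frac{W(\pi+s)\,W(\pi+s')}{W(\pi)}\le e^{2S}P(z^-).
\]

\noindent{\it Proof.} Let $s''_i=s_i$ where $s_i\ne0$, and $s''_i=s'_i$ elsewhere. Comparing factors slot by slot, the summand is at most $e^SW(\pi+s'')$. So the sum is at most $e^SP(z+s'')$. The counting measures of $z+s''$ and $z^-$ differ by
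\[
\sum_{i:\,s_i\ne0}\big(\delta_{z_i}-\delta_{z_i+s'_i}\big).
\]
Following chains of these moves, the two families can be paired with total distance at most $RS$. Hence $P(z+s'')\le e^SP(z^-)$. \hfill$\square$

\medskip\noindent{\it Proof of (a).} Given a path $\Gamma$, choose a receiver uniformly and independently in each good block that it visits, and skip the bad blocks. Define $s$ by moving the slot at each chosen receiver to the preceding one, using their lifts to $\mathbb Z^3$ along $\Gamma$. If exactly $j_k$ bad blocks immediately precede $\Gamma(k)$, this move has length at most $CR(1+j_k)$. We use the construction in two ways.

In the {\it open} case, $x$ and $y$ lie in distinct good blocks, whose first receivers in a fixed ordering are $x_*$ and $y_*$. The path runs from the block of $y$ to that of $x$, and the receivers chosen at its ends are $y_*$ and $x_*$. We take $z=\cR-y_*+x_*$ and move the extra slot at $x_*$. Then $z^-=\cR-x_*+y_*$. In the {\it closed} case $z=z^-=\cR$, and the slots move cyclically. In both cases $z+s$ is a rearrangement of $\cR$.

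Let $s'$ be an independent copy of $s$, built from $\Gamma'$. The sum $S$ has contributions only from the extra slot and from receivers chosen by both copies. At each coincidence in a good block, the choices agree with probability at most $1/K$, independently. Thus $U=\E e^{2S}$ satisfies
\[
U\le\E\,e^{C_1(1+j_n)}\prod_k\Big(1+\frac{e^{C_1(1+j_k)}}K\Big),
\]
with an absolute constant $C_1$. The product runs over coincidences in good blocks, the $j_k$ are counted along $\Gamma'$, and the first factor is absent in the closed case.

Expand the product and average over disorder and world lines. The runs of bad blocks preceding different good blocks are disjoint. By Lemma 2, each exponential then contributes at most
\[
\sum_{j\ge0}e^{C_1(1+j)}\eta^j\le2e^{C_1}=:C_2,
\]
once $\eta\le e^{-C_1}/2$. We now fix such an $\eta\le1/4000$, and fix $K\ge C_2/\theta$. By Lemma 3,
\begin{align}
\av{\langle U\,\mathbf 1_{\text{ends good}}\rangle}&\le2C_2&&\text{(open)},\label{Uopen}\\
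\av{\langle U-1\rangle}&\le1/M&&\text{(closed)}.\label{Uclosed}
\end{align}

In the open case, $P(\cR)=\sum_\pi\E\,W(\pi+s)$. The Cauchy-Schwarz inequality and Lemma 4 give
\begin{equation}
P(\cR)^2\le U\,P(z)\,P(z^-).
\label{perm}
\end{equation}
If $x$ and $y$ share a good block, then $x_*=y_*$ and (\ref{perm}) holds with $U=1$.

Every $\langle b_v^\dagger b_u\rangle$ is nonnegative, and $\varphi$ changes by a bounded factor across a block. So (\ref{count}) implies
\[
\langle\psi_y^\dagger\psi_x\rangle\ge\frac c{t\tau R^3}
\Big\langle\mathbf 1_{\text{ends good}}\,\frac{\varphi(u_*-x_*)}{\varphi(u_*-y_*)}\Big\rangle ,
\]
where $u_*$ is the departure site of the hop into $y_*$. The conditional mean of the last ratio is $P(z)/P(\cR)$. Exchanging $x$ and $y$ leaves the left side unchanged and replaces $z$ by $z^-$. Averaging the two bounds and using (\ref{perm}), we get
\[
\langle\psi_y^\dagger\psi_x\rangle\ge c\gamma\,\big\langle\mathbf 1_{\text{ends good}}\,U^{-1/2}\big\rangle .
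\]
By Lemma 2 and (\ref{Uopen}), with probability at least $0.999$ both end blocks are good and $U\le4000C_2$. For at least $99\%$ of the disorder, this event then has world-line probability at least $0.9$, and so $\langle\psi_y^\dagger\psi_x\rangle\ge c\gamma$. Summing over $x$ and $y$ gives $n_0\ge c\gamma$.

In the closed case, let $X_0$ be the sum of the first components of the $d_i$, and let $f(\pi)=\E\,W(\pi+s)/W(\pi)$. Under the conditional law, $f$ has mean $1$, and its variance is at most $U-1$ by Lemma 4. If $\Gamma$ meets a good block, the shift changes $X_0$ by exactly $-L$. Otherwise it does nothing. The conditional covariance of $f$ and $X_0$ is therefore $Lp_0$, where $p_0$ is the probability that $\Gamma$ meets a good block. It follows that
\[
\Var(X_0\mid\text{conditioned data})\ge L^2p_0^2/(U-1).
\]
The mean of $p_0$ is at least $1-\eta$. By (\ref{Uclosed}) and Cauchy-Schwarz, the right side has mean at least $cL^2M$.

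Finally, condition in the same way in $\lfloor\beta/\tau\rfloor$ disjoint slabs. The weights factorize, so the matchings in different slabs are conditionally independent and their variances add. Thus
\[
\av{\langle X^2\rangle}\ge c\,\frac\beta\tau L^2M=\frac{c\beta NR^2}\kappa ,
\]
and $\rho_s\ge c\gamma$. \hfill$\square$

\medskip
We turn to the density. Following Leschke {\it et al.} \cite{Leschke}, we combine Gaussian integration by parts with a bound of Falk-Bruch type \cite{FB,DLS}. Here the two are applied at every length scale. For a self-adjoint $O$, let $\chi(O)=\partial_\lambda\langle O\rangle_{H-\lambda O}|_{\lambda=0}$ be the static susceptibility, which is a nonnegative quadratic form in $O$. The bound reads
\begin{equation}
\Var O\le\frac{\chi(O)}\beta+\frac12\sqrt{\chi(O)\,\langle[O,[H,O]]\rangle}.
\label{FB}
\end{equation}
It follows from the spectral representation, the inequality $v\coth v\le1+|v|$, and Cauchy-Schwarz.

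\medskip\noindent{\it Proof of (b).} Draw two independent density configurations $\sigma^1,\sigma^2$ from the thermal state, with the same disorder. For a cube $A$ set
\[
Q_A=|A|^{-1}\sum_{x\in A}\sigma_x^1\sigma_x^2,\qquad\bar Q_A=\langle Q_A^2\rangle^{1/2}.
\]
Let $\Omega$ be a dyadic cube of side $2\ell$, and let $A,B$ be any two of its eight subcubes of side $\ell$, possibly equal. Integration by parts gives
\[
\av{g_{xy}\langle\sigma_x\sigma_y\rangle}=\varepsilon|x-y|^{-a}\av{\chi(\sigma_x\sigma_y)}.
\]
The maximum of $\sum_{x<y\in\Omega}g_{xy}\sigma_x\sigma_y$ over configurations has mean at most $C\ell^{9/2}$, being a maximum of $2^{8\ell^3}$ Gaussians of variance at most $C\ell^6$. Hence
\[
\sum_{x<y\in\Omega}\av{\chi(\sigma_x\sigma_y)}\le C\ell^{a+9/2}.
\]

For fixed $\sigma^2$, the observable $O=Q_AQ_B$ is a constant plus a linear combination of the $\sigma^1_x\sigma^1_y$. The squares of its coefficients sum to at most $C\ell^{-6}$. So $\chi(O)\le C\ell^{-6}\sum_{x<y\in\Omega}\chi(\sigma_x\sigma_y)$, whatever $\sigma^2$ is. Only hops touching $\Omega$ fail to commute with $O$. Their amplitudes total at most $Ct\ell^3$, and each changes $O$ by at most $C\ell^{-3}$. Therefore $\langle[O,[H,O]]\rangle\le Ct\ell^{-3}$, uniformly in $R$.

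The variance over both replicas is at most twice the mean variance over one of them. With $v_\Omega=\max_{A,B}\Var(Q_AQ_B)$, inequality (\ref{FB}) gives
\begin{equation}
\av{v_\Omega}\le C\ell^{a-3/2}/\beta+C\sqrt t\,\ell^{(a-9/2)/2}.
\label{var}
\end{equation}

Now $\langle Q_AQ_B\rangle=\ell^{-6}\sum_{x\in A,\,y\in B}\langle\sigma_x\sigma_y\rangle^2$ is nonnegative. Also
\[
\langle Q_AQ_B\rangle^2\ge\langle Q_A^2Q_B^2\rangle-v_\Omega\ge\bar Q_A^2\bar Q_B^2-2v_\Omega .
\]
So $\langle Q_AQ_B\rangle\ge\bar Q_A\bar Q_B-\sqrt{2v_\Omega}$. Averaging over $A$ and $B$ and taking a square root,
\[
\bar Q_\Omega\ge\frac18\sum_A\bar Q_A-(2v_\Omega)^{1/4}.
\]
For a single site $\bar Q=1$. Iterate over $\ell=1,2,4,\dots,L/2$ and insert (\ref{var}). The second term of (\ref{var}) gives a convergent series because $a<9/2$, and the first is dominated by the largest scale. We obtain
\[
\av{\bar Q_\Lambda}\ge1-Ct^{1/8}-C(L^{a-3/2}/\beta)^{1/4}.
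\]
Since $q=\av{\bar Q_\Lambda^2}\ge2\av{\bar Q_\Lambda}-1$, part (b) follows. \hfill$\square$

\medskip\noindent{\it Proof of (c).} Let $H_0$ be the interaction term of (\ref{ham}), and let $\mu$ be the thermal distribution of $\sigma$. The hopping has norm at most $CtN$, the entropy is at most $N\ln2$, and $\beta\ge1/t$. Hence $\mu(H_0)\le\min H_0+CtN$.

Let $\nu\propto e^{-\lambda H_0}$ be an auxiliary classical Gibbs measure, with entropy $S_\nu$. The relative entropy of $\mu$ with respect to $\nu$ is at most $C\lambda tN+S_\nu$. On a nearest-neighbor bond, integration by parts gives $\av{1-\nu(\sigma_e)^2}\le1/(\lambda\varepsilon)$. A sign with mean $m$ has entropy at most $C\sqrt{1-m^2}$. The bonds of a spanning tree determine $\sigma$ up to a global flip, so
\[
\av{S_\nu}\le\ln2+CN\lambda^{-1/2}.
\]

The couplings are independent and symmetric, so $\av\nu$ is the uniform measure. For uniform signs, the real and imaginary parts of $\sqrt N\hat\sigma_k$ are sub-Gaussian with variance parameter at most one. Thus $\Theta=\frac N8\max_k|\hat\sigma_k|^2$ satisfies $\av{\nu(e^\Theta)}\le\sqrt2\,N$. The entropy inequality and Jensen's inequality give
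\[
\av{\mu(\Theta)}\le\ln(2\sqrt2\,N)+CN(\lambda t+\lambda^{-1/2}).
\]
Take $\lambda=t^{-2/3}$. \hfill$\square$

\medskip
In conclusion, the Hamiltonian (\ref{ham}) has a superglass ground state in three dimensions, by both criteria used in the simulations of Ref.~\cite{Tam}: a positive winding-number stiffness and an extensive spin glass susceptibility. It also has a condensate. There is no macroscopic phase separation. For small $t$, parts (a) and (b) show that most pairs of points, in most samples, have both $\langle\psi_y^\dagger\psi_x\rangle\ge e^{-C/t}$ and $\langle\sigma_x\sigma_y\rangle^2$ close to one. The result also departs from the infinite-range theory, where a pseudogap in the local fields protects the insulating glass up to a finite hopping strength \cite{YuMuller}. Equation (\ref{low}) excludes such a pseudogap here, and any total hopping, however weak, produces superflow once its range is large enough.

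The theorem does not establish the phase diagram of the strictly nearest-neighbor model. It requires $\varepsilon>0$ and a large range $R$, and its constants are far from practical values. Part (c) shows that any Bragg weight is small compared with $q$, not that it vanishes. Superfluidity is proved at fixed positive temperature, but glass order only as the temperature goes to zero. Extending part (b) to fixed temperature is a problem of the same kind as proving order in the classical three-dimensional Edwards-Anderson model. Since part (a) already holds there, such an extension would immediately give a superglass at positive temperature.

\end{document}
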